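\documentclass[a4paper,12pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmapp}{Theorem \ref{so10}}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cat}[1]{\operatorname{cat}(#1)}
\newcommand{\cupln}[1]{\operatorname{cup}(#1;\mathbb{F}_2)}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\begin{document}
\title[L-S category of $\SO(10)$]{On the Lusternik-Schnirelmann category of $\SO(10)$ and of bundles over suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with a cone-decomposition of length $m$, and $E\to\Sigma A$ a principal $G$-bundle.
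The main theorem of Iwase, Kikuchi and Miyauchi (arXiv:0712.3637) asserts $\cat{E}\le m{+}1$ under conditions on the decomposition and on the characteristic map, and is used there to obtain $\cat{\SO(10)}=21$.
We show that the general assertion is false as stated: the sharp bound under its hypotheses is $m{+}2$.
We then give a short independent proof of $\cat{\SO(10)}=21$.
It uses a bundle over a $15$-manifold with fibre $\Spin(7)\times_{\SU(4)}\SU(5)$, and needs no Hopf invariants.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A subset of a path-connected space $X$ is called categorical if it is empty or its inclusion is null-homotopic.
We normalize the Lusternik-Schnirelmann category so that $\cat{X}\le n$ means that $n{+}1$ categorical open sets cover $X$.
The cup-length $\cupln{X}$ is the greatest length of a non-zero product in $\tilde H^*(X;\mathbb F_2)$.

\begin{defi}[Ganea \cite{Ganea67}]
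A cone-decomposition of $X$ of length $m$ consists of cofibre sequences $K_i\to F_{i-1}\hookrightarrow F_i$, $1\le i\le m$, which start from a point $F_0$ and end with $F_m\simeq X$.
\end{defi}

When such a decomposition exists, one has the classical estimates
\[
\cupln{X}\le\cat{X}\le m.
\]

Iwase, Kikuchi and Miyauchi \cite{IKM} consider the following situation.
A compact connected Lie group $G$ has a cone-decomposition as above, and $\mu:F_m\times F_m\to F_m$ represents its multiplication.
A subspace $K'_1\subset K_1$ gives $F'_1=\Sigma K'_1\subset F_1$.
The space $A$ is a suspension, and $E\to\Sigma A$ is a principal $G$-bundle with characteristic map $\alpha:A\to G$.
Their hypotheses are these.
\begin{enumerate}
\item[(0)] For $1\le i<m$, the map $\mu|_{F_i\times F'_1}$ compresses to $\mu'_{i,1}:F_i\times F'_1\to F_{i+1}$, and $\mu'_{i,1}|_{F_{i-1}\times F'_1}\simeq\mu'_{i-1,1}$ in $F_{i+1}$. Here $\mu'_{0,1}$ is the inclusion.
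\item[(1)] The map $\alpha$ compresses to $\alpha':A\to F'_1$.
\item[(2)] The Berstein-Hilton Hopf invariant $H_1(\alpha')\in[A,\Omega F'_1\ast\Omega F'_1]$ is zero.
\item[(3)] The space $K_m$ is a sphere.
\end{enumerate}
Theorem 1.4 of \cite{IKM} asserts that (0)--(3) imply $\cat{E}\le m{+}1$, and $\cat{\SO(10)}=21$ is deduced from it.
(All references to \cite{IKM} are to the arXiv text. We have not compared its hypotheses with those of the journal version.)

This paper has two aims.
The first is to show that this general assertion cannot be proved as stated, and to find the correct bound.

\begin{thm}\label{sharp}
\textup{(a)} Conditions \textup{(0)} and \textup{(1)} imply $\cat{E}\le m{+}2$.

\textup{(b)} For every $m\ge3$, the group $G=\SU(3)\times(S^3)^{m-2}$ has a cone-decomposition of length $m$ for which the bundle
\[
E=\mathrm G_2\times(S^3)^{m-2}\longrightarrow S^6
\]
satisfies \textup{(0)--(3)}, while $\cat{E}=m{+}2$.
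\end{thm}

Part (a) is not new: it comes from the filtration used by Iwase and Kono \cite{IK07}.
Proposition \ref{repair} gives a condition on $\mu$ under which the bound $m{+}1$ does hold.

The second aim is a simple proof of the result on $\SO(10)$, independent of the general assertion.

\begin{defi}
A categorical filtration of length $m$ of a space $Y$ is an increasing sequence of closed subsets $Y_j$, $j\in\mathbb Z$, such that $Y_j=\emptyset$ for $j<0$, $Y_j=Y$ for $j\ge m$, and every $Y_j-Y_{j-1}$ is categorical in $Y$.
\end{defi}

\begin{thm}\label{bundle}
Let $H$ be a compact Lie group and $H_0\subset H_1\subset\cdots$ closed subgroups with $H/H_i$ $i$-connected.
Let $H$ act on the left of a closed connected manifold $Y$, which has a categorical filtration of length $m$ with $H_iY_j\subset Y_{i+j}$ for all $i,j\ge0$.
Then every principal $H$-bundle $P\to B$ over a connected finite complex satisfies
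\[
\cat{P\times_HY}\le m+\dim B.
\]
\end{thm}

\begin{thmapp}
$\cat{\SO(10)}=\cupln{\SO(10)}=21$.
\end{thmapp}

Theorem \ref{bundle} is a variant of the main theorem of Iwase, Mimura and Nishimoto \cite{IMN05}, and our proof adapts their idea.
We use subgroups in place of skeleta of $H$, so that no homotopies need to be made compatible.
They applied their theorem to $\Spin(7)\to\SO(9)\to\RP^{15}$.
Our observation is that $\SO(10)$ fibres over the same base with the same structure group, and that the fibre is an $\SU(5)$-bundle over $S^6$.
The upper bound is then the sum $15+2+4$.
We do not use the earlier computations for $\Spin(7)$ and $\SO(9)$.

Theorem \ref{sharp} is proved in Section \ref{suspension}, on which the remaining sections do not depend.
Section \ref{filtration} builds categorical filtrations from equivariant cells, and Section \ref{proof-bundle} contains the proof of Theorem \ref{bundle}.
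The category of $\SO(10)$ is computed in Section \ref{application}.

\section{Cone-decomposition of a bundle over a suspension}\label{suspension}

In this section cones and mapping cylinders are reduced.
We use the standard identification $CK\times CL\cong C(K\ast L)$, and the decomposition
\[
E\simeq G\cup_\psi G\times CA,\qquad \psi(g,a)=g\,\alpha(a)
\]
(see Whitehead \cite[VII.1]{Whitehead78}).

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(a)}]
Put $F_i=\emptyset$ for $i<0$ and $F_i=F_m$ for $i>m$.
By (0) and the homotopy extension property, we may deform $\mu'_{1,1},\dots,\mu'_{m-1,1}$ and $\mu|_{F_m\times F'_1}$ in turn so that each extends its predecessor.
By (1), we then have $E\simeq F_m\cup_\psi F_m\times CA$ with $\psi(F_i\times A)\subset F_{i+1}$.

Let $E_k=F_k\cup F_{k-2}\times CA$.
Then $E_k$ is obtained from $E_{k-1}$ by attaching $CK_k$ if $k\le m$, together with $CA$ if $k=2$, or $CK_{k-2}\times CA$ if $k\ge3$.
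This is a cone-decomposition of length $m{+}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(b)}]
Filter $\SU(3)=\Sigma\CP^2\cup e^8$ by $\{1\}\subset\Sigma\CP^2\subset\SU(3)$, and each $S^3$ by $\{1\}\subset S^3$.
The product filtration of $G$ is a cone-decomposition
\[
\{\bar K_i\to\bar F_{i-1}\hookrightarrow\bar F_i\mid 1\le i\le m\},\qquad \bar K_m=S^{\dim G-1}.
\]
Each factor has length at most $2$, so in each factor the product of the stages $a$ and $b$ lies in the stage $a{+}b$.
Hence $\bar F_i\bar F_1\subset\bar F_{i+1}$.

The bundle $E\to S^6$ is the product of $\SU(3)\to\mathrm G_2\to S^6$ with $(S^3)^{m-2}$.
By cellular approximation, we may take its characteristic map to be a map $\alpha:S^5\to\Sigma\CP^2\subset\bar F_1$.
Let $M$ be the mapping cylinder of $\alpha:S^5\to\bar F_1$, and let $F'_1=\Sigma S^4$ be its free end.
Then $M=(\bar F_1\vee F'_1)\cup e^6$.
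We define
\[
F_0=\{1\},\qquad F_1=\bar F_1\vee F'_1,\qquad F_i=\bar F_i\cup M\quad(2\le i\le m).
\]
This is a cone-decomposition with
\[
K_1=\bar K_1\vee S^4,\qquad K_2=\bar K_2\vee S^5,\qquad K_i=\bar K_i\quad(i\ge3).
\]
Since $m\ge3$, condition (3) holds.

Collapsing the cylinder gives a homotopy equivalence $r:F_m\to G$ with $r(F_i)=\bar F_i$.
The multiplication is represented by $\mu(x,y)=r(x)r(y)$, and so
\begin{equation}\label{strict}
\mu(F_i\times F_1)\subset\bar F_{i+1}\subset F_{i+1}\qquad(1\le i<m).
\end{equation}
We take the $\mu'_{i,1}$, $i\ge1$, to be the restrictions of $\mu$.
The map $r|_{F'_1}=\alpha$ is homotopic in $M\subset F_2$ to the inclusion of $F'_1$, and hence (0) holds.
The same homotopy compresses $\alpha$ to the identity $\alpha':S^5\to F'_1$, whose Hopf invariant is zero.
Thus (1) and (2) hold.

On the other hand, by Borel \cite{Borel54},
\[
H^*(\mathrm G_2;\mathbb F_2)=\mathbb F_2[x_3,x_5]/(x_3^4,x_5^2).
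\]
The product of $x_3^3x_5$ with the $m{-}2$ sphere classes is non-zero, so $\cat{E}\ge m{+}2$.
Equality follows from (a).
\end{proof}

By \eqref{strict}, the example also contradicts \cite[Corollary 1.5]{IKM}, which is the case $F'_1=F_1$.

\begin{rem}
Requiring $F_m=G$ does not save the assertion.
Triangulate $G=T^3$ so that some simple closed edge path $\gamma$ represents twice a primitive class.
Delete the triangles dual to a spanning tree of the dual graph, and collapse a maximal tree containing all edges of $\gamma$ but one.
The quotient is again homeomorphic to $T^3$, and has one $0$-cell and one $3$-cell.
Its skeleta satisfy (0) by cellular approximation, and (1)--(3) hold for $m=3$ and $A=F'_1=\gamma$.
But $E=\RP^3\times T^2$ has cup-length $5$.
\end{rem}

\begin{rem}
At the end of \cite[Section 5]{IKM}, a homotopy pushout of homotopy commutative ladders of cofibre sequences is taken to be a cofibre sequence.
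This can fail when the third vertical maps are not the induced maps of mapping cones.
For instance, map $S^2\to\ast\to S^3$ to the trivial sequence, and also to $S^1\to\ast\to S^2$ using the Hopf map on the last term.
The pushout would exhibit $\CP^2$ as a suspension.
\end{rem}

In the example, the Hopf invariant of $\alpha$ has been moved into $\mu$.
A condition on $\mu$ which excludes this restores the bound $m{+}1$.
For a based space $Z$, let $W_k(Z)\subset Z^{m+2}$ consist of the tuples with at most $k$ coordinates off the base point.
For a suspension $Z$, let $t:Z\to W_1(Z)$ be the pinch map.
We write $j$ for the based map $F'_1\subset F_m\simeq G$.

\begin{prop}\label{repair}
Assume \textup{(1)} and \textup{(2)}.
Suppose that $s:G\to W_m(G)$ has all its coordinates homotopic to the identity, and that the maps
\[
(g,x)\mapsto s(g\,j(x))\quad\text{and}\quad (g,x)\mapsto s(g)\cdot j^{m+2}(t(x))
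\]
from $G\times F'_1$ to $W_{m+1}(G)$ are homotopic.
Then $\cat{E}\le m{+}1$.
\end{prop}

\begin{proof}
Take $\alpha=j\alpha'$ and $E=G\cup_\psi G\times CA$, with canonical map $\chi:G\times CA\to E$.
The maps $\chi\circ(s_i\times Ct_i)$, $1\le i\le m{+}2$, are the coordinates of a map $G\times CA\to W_{m+1}(E)$.
By (2), $\alpha'$ commutes with the pinch maps up to homotopy \cite{BH60}.
Hence, by the hypothesis on $s$, the restriction of this map to $G\times A$ is homotopic to $s\psi$ in $W_{m+1}(G)$.
Gluing with $s$, we obtain $f:E\to W_{m+1}(E)$.

Each coordinate $f_i$ is a map of homotopy pushouts induced by homotopy equivalences, and so is a homotopy equivalence.
If $N$ is a categorical open neighbourhood of the base point, the $m{+}2$ open sets $f_i^{-1}(N)$ are categorical and cover $E$.
\end{proof}

\section{Filtration associated with equivariant cells}\label{filtration}

The first lemma is well known; Srinivasan \cite{Srinivasan} proves a more general statement.

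\begin{lem}\label{cover}
If a connected compact metric ANR $X$ has a categorical filtration of length $n$, then $\cat{X}\le n$.
\end{lem}

\begin{proof}
The set $S=X_k-X_{k-1}$ is closed in the open set $U=X-X_{k-1}$.
The inclusion of $U$, a constant map and a null-homotopy of $S$ together define a map
\[
U\times\{0,1\}\cup S\times[0,1]\longrightarrow X.
\]
As $X$ is an ANR, it extends over a neighbourhood in $U\times[0,1]$.
This neighbourhood contains $V\times[0,1]$ for some open $V\supset S$, and then $V$ is categorical.
We get one such set for each $k=0,\dots,n$.
\end{proof}

Let $H$ be a compact Lie group.
By a \emph{free $H$-complex} we mean a right $H$-space $Q$ built in finitely many steps from $Q^{(-1)}=\emptyset$, where $Q^{(n)}$ arises by attaching finitely many copies of $D^n\times H$ along $H$-maps $S^{n-1}\times H\to Q^{(n-1)}$.
A principal $H$-bundle over a finite complex is an example.
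The image $e$ of $\operatorname{int}D^n\times\{1\}$ is called a \emph{cell} of dimension $n$.
The images of $S^{n-1}\times\{1\}$ and $D^n\times\{1\}$ are denoted by $\dot e$ and $\bar e$.

For a left $H$-space $Y$, we write $ST$ for the image of $S\times T\subset Q\times Y$ in $Q\times_HY$.
As a set, $Q\times_HY$ is the disjoint union of the subspaces $eY\cong e\times Y$.

\begin{lem}\label{weight}
Let $Q$ be a free $H$-complex with $Q/H$ connected, and $Y$ a closed connected $H$-manifold with a categorical filtration of length $m$.
Assign an integer $w(e)\ge0$ to each cell, and put
\[
X_k=\bigcup_e e\,Y_{k-w(e)}\subset X=Q\times_HY.
\]
If $\dot e\,Y_j\subset X_{w(e)+j-1}$ for all $e$ and $j$, then $\{X_k\}$ is a categorical filtration of length $m+\max w$.
Moreover $\cat{X}\le m+\max w$.
\end{lem}

\begin{proof}
By the hypothesis, $X_k=\bigcup_e\bar e\,Y_{k-w(e)}$, which is compact.
The difference $X_k-X_{k-1}$ is the disjoint union of the finitely many sets
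\[
e\,(Y_j-Y_{j-1})=\bar e\,Y_j-X_{k-1},\qquad j=k-w(e).
\]
The right-hand side shows that each of them is closed in $X_k-X_{k-1}$.
The left-hand side shows that each is categorical in $eY\cong e\times Y$.
Since $X$ is path-connected, their union is categorical in $X$.

Finally, $X$ is built by attaching copies of $D^n\times Y$ along $S^{n-1}\times Y$.
An adjunction space of compact ANRs is a compact ANR \cite[V.9]{Borsuk67}, so Lemma \ref{cover} applies.
\end{proof}

\section{Proof of Theorem \ref{bundle}}\label{proof-bundle}

Put $H_i=\emptyset$ for $i<0$.
For a free $H$-complex $Q$, we define
\[
Q[k]=\bigcup_e e\,H_{k-\dim e}\subset Q,
\]
and we call $Q$ \emph{tight} if $\dot e\subset Q[\dim e-1]$ for every cell $e$.

\begin{lem}\label{connected}
If $Q$ is tight, then the pair $(Q,Q[k])$ is $k$-connected for every $k\ge0$.
\end{lem}

\begin{proof}
Since $H_aH_b\subset H_{a+b}$, we have $Q[a]H_b\subset Q[a+b]$.
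By tightness, $Q[k]=\bigcup_e\bar e\,H_{k-\dim e}$, which is compact.
Hence $Q[k]\cup Q^{(n)}$ is obtained from $Q[k]\cup Q^{(n-1)}$ by attaching copies of
\[
D^n\times H\quad\text{along}\quad S^{n-1}\times H\cup D^n\times H_{k-n}.
\]
If $n\le k$, the CW pair $(H,H_{k-n})$ is $(k{-}n)$-connected, so it is equivalent rel $H_{k-n}$ to a pair whose relative cells have dimension $>k{-}n$.
Thus, up to homotopy, this step attaches only ordinary cells of dimension $>k$.
The same is clear if $n>k$.
The lemma follows.
\end{proof}

\begin{lem}\label{model}
Every free $H$-complex $P$ is $H$-homotopy equivalent to a tight one whose cells have the same dimensions as those of $P$.
\end{lem}

\begin{proof}
The complex $P^{(0)}$ is tight.
Suppose that we have an $H$-homotopy equivalence $f:P^{(n-1)}\to Q'$ as required.
Let $a:S^{n-1}\to P^{(n-1)}$ be the attaching map of an $n$-cell.
By Lemma \ref{connected}, $fa$ is homotopic to a map $b:S^{n-1}\to Q'[n-1]$.
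For each $n$-cell, attach $D^n\times H$ to $Q'$ by $(x,h)\mapsto b(x)h$.
The result is tight.
It is $H$-homotopy equivalent to $P^{(n)}$, because the attaching map is $H$-homotopic to $(x,h)\mapsto f(a(x)h)$.
\end{proof}

Now let $P$ and $Y$ be as in Theorem \ref{bundle}.
By Lemma \ref{model}, we have $P\times_HY\simeq Q\times_HY$ for a tight complex $Q$ with cells of dimension at most $\dim B$.
Take $w(e)=\dim e$ in Lemma \ref{weight}.
For a cell $e$ of dimension $n$,
\[
\dot e\,Y_j\subset\bigcup_{e'}e'\,H_{n-1-\dim e'}\,Y_j
\subset\bigcup_{e'}e'\,Y_{n-1-\dim e'+j}=X_{n+j-1}.
\]
Therefore $\cat{P\times_HY}\le m+\dim B$, and Theorem \ref{bundle} is proved. \qed

\section{Application of Theorem \ref{bundle}}\label{application}

We begin with the lower bound.
By Borel \cite{Borel54},
\[
H^*(\SO(10);\mathbb F_2)=\mathbb F_2[x_1,x_3,x_5,x_7,x_9]/(x_1^{16},x_3^4,x_5^2,x_7^2,x_9^2),
\]
whose longest non-zero product is $x_1^{15}x_3^3x_5x_7x_9$.
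Hence
\begin{equation}\label{lower}
\cat{\SO(10)}\ge\cupln{\SO(10)}=21.
\end{equation}

For the upper bound, identify $\mathbb R^{10}$ with $\mathbb C^5$, with standard complex basis $\varepsilon_1,\dots,\varepsilon_5$.
Let $\SO(9)$ and $K=\SU(4)$ be the stabilizers of $\varepsilon_5$ in $\SO(10)$ and $\SU(5)$.
Since $\SU(5)$ is transitive on $S^9$, multiplication gives a homeomorphism $\SO(9)\times_K\SU(5)\cong\SO(10)$.

The spin representation of $\Spin(7)$ on $\mathbb R^8$ is faithful, and restricts to the standard representation of $\Spin(6)\cong\SU(4)$.
So there is a subgroup $H\cong\Spin(7)$ with
\[
K\subset H\subset\SO(8)\subset\SO(9),\qquad H/K=S^6.
\]
Consequently
\begin{equation}\label{fibre}
\SO(10)\cong\SO(9)\times_HY,\qquad Y=H\times_K\SU(5).
\end{equation}
Here $Y$ is a closed connected $H$-manifold, and the base $\SO(9)/H$ is a closed connected smooth manifold of dimension $36-21=15$.

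We first filter $\SU(5)$.
Let $W=\varepsilon_1^\perp\subset\mathbb C^5$, and put
\[
V_g=\{v\in W\mid gv=v\},\qquad R_j=\{g\in\SU(5)\mid\dim_{\mathbb C}V_g\ge4-j\}.
\]
This is the filtration of Miller \cite{Miller85} on the Stiefel manifold of $4$-frames in $\mathbb C^5$.
For its earlier use in estimating category, see Nishimoto \cite{Nishimoto07}.

\begin{lem}\label{su5}
The sets $R_j$ form a categorical filtration of $\SU(5)$ of length $4$, with the following properties.
\begin{enumerate}
\item[(i)] $R_0=\{1\}$, $K\subset R_3$ and $R_iR_j\subset R_{i+j}$.
\item[(ii)] Every map $S^5\to K$ is homotopic in $K$ to a map into $K\cap R_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $R_j$ are closed.
An element of $\SU(5)$ is determined by its restriction to $W$, so $R_0=\{1\}$.
The rest of (i) follows from $\varepsilon_5\in W$ and $V_{gh}\supset V_g\cap V_h$.

In Yokota's cell decomposition of $\SU(4)$ \cite{Yokota56}, the $7$-skeleton $\Sigma\CP^3$ consists of the products $\rho\cdot\operatorname{diag}(\det\rho^{-1},1,1,1)$, where $\rho\in\mathrm U(4)$ is the identity on some complex hyperplane.
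Such a product fixes a hyperplane of $W$ pointwise, and hence lies in $R_1$.
Cellular approximation gives (ii).

It remains to contract $R_j-R_{j-1}$.
By the Gram-Schmidt process, $g\mapsto g|_W$ is a homotopy equivalence from $\SU(5)$ to the space of injective linear maps $W\to\mathbb C^5$.
So we may contract in the latter space.
On $R_j-R_{j-1}$, the orthogonal projection $\pi_g:W\to V_g$ depends continuously on $g$.

The segment from $g|_W$ to $2\pi_g-1$ consists of injective maps.
Indeed, both ends are isometries, so a vector $v\ne0$ can be killed only at the midpoint, where it would satisfy $gv=v-2\pi_gv$.
Write $v=a+b$ with $a\in V_g$ and $b\perp V_g$, so that $a+gb=-a+b$.
Since $gb\perp V_g$, we get $a=0$ and $gb=b$.
Then $b\in V_g$, and so $v=0$.

Finally, the isometries $\pi_g+e^{i\theta}(1-\pi_g)$, with $\theta$ running from $\pi$ to $0$, join $2\pi_g-1$ to the inclusion of $W$.
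\end{proof}

Next we filter $Y$.
We give the cell of $S^6$ weight $2$, as in the cone-decomposition of $\Spin(7)$ in \cite{IMN03}.

\begin{lem}\label{Y}
The manifold $Y$ has a categorical filtration of length $6$ such that $KY_j\subset Y_{j+3}$ for all $j$.
\end{lem}

\begin{proof}
Lift the collapsing map $D^6\to S^6=H/K$ to $\phi:(D^6,S^5)\to(H,K)$.
By Lemma \ref{su5} (ii), $\phi|_{S^5}$ is homotopic in $K$ to a map $\beta:S^5\to K\cap R_1$.
The null-homotopic map $x\mapsto\phi(x)^{-1}\beta(x)$ extends to $\kappa:D^6\to K$.
Replacing $\phi$ by the product $\phi\kappa$, we exhibit $H=K\cup eK$ as a free $K$-complex with two cells, $\{1\}$ and $e$, where $\dot e\subset K\cap R_1$.

Give these cells the weights $0$ and $2$, so that
\[
Y_j=R_j\cup eR_{j-2}\subset H\times_K\SU(5).
\]
We have $\dot eR_j\subset R_{j+1}\subset Y_{j+1}$ by Lemma \ref{su5} (i).
Thus Lemma \ref{weight}, applied to the group $K$, shows that $\{Y_j\}$ is a categorical filtration of length $6$.

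Since $KR_j\subset R_{j+3}$, we only have to check $KeR_{j-2}\subset Y_{j+3}$.
The left side is empty if $j<2$, and the right side is $Y$ if $j>2$.
If $j=2$, then
\[
KeR_0\subset HR_0=K\cup eK\subset R_3\cup eR_3\subset Y_5.\qedhere
\]
\end{proof}

Now we choose
\[
H_0=H_1=H_2=\{1\},\qquad H_3=H_4=H_5=K,\qquad H_i=H\quad(i\ge6).
\]
The quotient $H/H_i$ is $\Spin(7)$, $S^6$ or a point, respectively, and so is $i$-connected.
The inclusion $H_iY_j\subset Y_{i+j}$ is trivial for $i\le2$ and for $i\ge6$, and follows from Lemma \ref{Y} for $3\le i\le5$.
Applying Theorem \ref{bundle} to \eqref{fibre}, we get
\begin{equation}\label{upper}
\cat{\SO(10)}\le6+15=21.
\end{equation}
The inequalities \eqref{lower} and \eqref{upper} prove the theorem.

\begin{thm}\label{so10}
$\cat{\SO(10)}=\cupln{\SO(10)}=21$.
\end{thm}

\end{document}
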